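\documentclass[11pt,leqno]{amsart}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}

\begin{document}

\title{A Short Proof of the Bound for the Exponent of a Verbal Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumyatsky proved that, for a multilinear commutator $w$ and a finite group $G$, the exponent of $w(G)$ is bounded in terms of $e$ and $w$ whenever all nilpotent subgroups generated by $w$-values have exponent dividing $e$. We give a short proof based on the Frattini argument and the transfer. It needs neither the Hall--Higman theory nor the solution of the restricted Burnside problem. The classification of finite simple groups serves only to bound the exponents of the composition factors of $G$.
\end{abstract}

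\maketitle

\section{Introduction}

Let $w$ be a group word. We write $G_w$ for the set of its values in a group $G$ and $w(G)$ for the subgroup they generate. If $G$ is finite and $P$ is a Sylow subgroup, one would like to recover $P\cap w(G)$ from the $w$-values lying in $P$. For $w=[x,y]$ the Focal Subgroup Theorem gives $P\cap w(G)=\langle P\cap G_w\rangle$. Acciarri, Fern\'andez-Alcober and Shumyatsky asked whether this equality holds for other commutator words, and showed that for multilinear commutators $P\cap w(G)$ is generated by powers of $w$-values \cite{afs}. For these words Detomi, Morigi and Shumyatsky established the equality in soluble groups \cite{rank}.

The subject of this paper is the following theorem of Shumyatsky \cite{shu}, which would be immediate if the equality held in all finite groups.
\medskip

{Theorem A.} {\it Let $e$ be a positive integer and $w$ a multilinear commutator. Suppose that $G$ is a finite group all of whose nilpotent subgroups generated by $w$-values have exponent dividing $e$. Then $w(G)$ has exponent bounded by a function of $e$ and $w$ alone.}
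\medskip

Multilinear commutators and their heights are defined recursively. An indeterminate is a multilinear commutator of height $0$. If $u$ and $v$ are multilinear commutators with no indeterminate in common, then so is $[u,v]$, and its height exceeds by one the larger of the heights of $u$ and $v$.

The proof in \cite{shu} bounds the Fitting height of soluble groups by the Hall--Higman theory, and treats the general case by induction on invariants of a Sylow $2$-subgroup. It also uses the Feit--Thompson theorem, Zelmanov's results, and theorems of Jones \cite{jones} and Mann \cite{mann}. The same scheme was applied to other words in \cite{dms}. Khukhro and Shumyatsky \cite{khushu} later gave another way to bound the nonsoluble length, thereby also repairing a lemma on which \cite{shu} relies. With that change the argument still passes through the Hall--Higman theory and Mann's theorem, which depends on the solution of the restricted Burnside problem.

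Our proof bounds no length of $G$. We work in the $p$-group
$$T=(P\cap w(G))/\langle P\cap G_w\rangle.$$
Let $m$ be a common multiple of the exponents of the non-abelian composition factors of $G$. The Frattini argument shows that each chief factor contributes to $T$ elements which commute with everything contributed by the lower factors. The exponents of the factors therefore do not accumulate: all $m$th powers are central in $T$, however long the chief series is. The transfer then bounds the exponent of $T/T'$, and a commutator calculation bounds that of $T'$.

Apart from textbook facts, the only result we quote in the proof is Jones's theorem, which bounds $m$. The three lemmas are known, and we include their short proofs. The idea of factoring out the $w$-values of a normal subgroup and then applying a theorem of Schur type is taken from \cite{shu}. The new step is Proposition \ref{main}. At the end we observe that, by the solution of Ore's conjecture, the exponent of $w(G)$ divides $e^{2k+1}$, where $k$ is the height of $w$.

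\section{Exponent of the derived group of a soluble group}

The following lemma is a form of Moravec's bound for the exponent of the Schur multiplier of a soluble group \cite{moravec}. It will do the work done in \cite{shu} by Mann's theorem.

\begin{lemma}\label{schur}
Let $k\geq1$ and let $T$ be a group such that $T^{(k)}=1$ and $T/Z(T)$ has exponent dividing $m$. Then $T'$ has exponent dividing $m^{2k-2}$.
\end{lemma}
\begin{proof}
It is enough to show that $T^{(j)}/T^{(j+1)}$ has exponent dividing $m^2$ for $1\leq j\leq k-1$. This group is $B'$, where $B=T^{(j-1)}/T^{(j+1)}$ is a metabelian group in which all $m$th powers are central.

Recall that $[a,b]^m=[a^m,b]$ whenever $a$ commutes with $[a,b]$. Since $B'$ is abelian, this gives $[a,b]^m=1$ for all $a\in B'$ and $b\in B$. So the abelian group $[B',B]$ has exponent dividing $m$. In $B/[B',B]$ commutators are central, and the same identity shows that they have order dividing $m$. Thus $B'/[B',B]$ has exponent dividing $m$ as well.
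\end{proof}

\section{Exponent of $P\cap w(G)$ modulo the $w$-values in $P$}

If $X$ and $Y$ are subsets of a group $G$ that are closed under conjugation, then $[\langle X\rangle,\langle Y\rangle]$ is generated by the commutators $[x,y]$ with $x\in X$ and $y\in Y$. Indeed, these commutators generate a normal subgroup modulo which $X$ and $Y$ commute. We use this fact in the next lemma. Its second part goes back to Turner-Smith \cite{turner}, and appears in \cite{shu} in a form credited to Acciarri and Fern\'andez-Alcober.

\begin{lemma}\label{words}
Let $G$ be a group and $w$ a multilinear commutator of height at most $k$. Then
\begin{enumerate}
\item $G^{(k)}\leq w(G)$;
\item $[N,w(G)]\leq\langle N\cap G_w\rangle$ for every normal subgroup $N$ of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear for an indeterminate. Let $w=[u,v]$ and use induction on the height. As $u$ and $v$ share no indeterminate, $G_w$ consists of all $[a,b]$ with $a\in G_u$ and $b\in G_v$. Hence
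$$w(G)=[u(G),v(G)]\geq[G^{(k-1)},G^{(k-1)}]=G^{(k)}.$$
Put $M=\langle N\cap G_w\rangle$, a normal subgroup of $G$. If $a\in N\cap G_u$ and $b\in G_v$, then $[a,b]\in N\cap G_w$. Therefore, by induction,
$$[[N,u(G)],v(G)]\leq[\langle N\cap G_u\rangle,v(G)]\leq M.$$
In the same way $[u(G),[N,v(G)]]\leq M$. The Three Subgroup Lemma now gives $[N,w(G)]\leq M$.
\end{proof}

We also need a standard application of the transfer (see \cite[Section 7.3]{go} for the definition).

\begin{lemma}\label{transfer}
Let $K$ be a finite group generated by elements of order dividing $e$, and let $D$ be a Sylow $p$-subgroup of $K$. If $z\in D\cap Z(K)$, then $z^e\in D'$.
\end{lemma}
\begin{proof}
Let $\tau:K\to D/D'$ be the transfer. Its image is abelian and is generated by elements of order dividing $e$, so $\tau(z)^e=1$. Since $z$ is central and lies in $D$, we have $\tau(z)=z^{|K:D|}D'$. The index $|K:D|$ is prime to $p$, whence $z^e\in D'$.
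\end{proof}

For the rest of the section we fix the following notation.

\begin{hypothesis}\label{hyp}
Let $w$ be a multilinear commutator and let $e,m$ be positive integers. Let $G$ be a finite group whose $w$-values have order dividing $e$ and whose non-abelian composition factors have exponent dividing $m$. For a Sylow $p$-subgroup $P$ of $G$ put
$$R=P\cap w(G),\qquad W=\langle P\cap G_w\rangle,\qquad T=R/W.$$
\end{hypothesis}

Note that $W$ is normal in $P$ and contained in $R$, so $T$ is well defined.

\begin{proposition}\label{main}
Under Hypothesis \ref{hyp} the exponent of $T/Z(T)$ divides $m$, and the exponent of $T/T'$ divides $em$.
\end{proposition}
\begin{proof}
Bars will denote images in $T$. Let $1=G_0<G_1<\dots<G_n=w(G)$ be part of a chief series of $G$. We show by induction on $i$ that
\begin{equation}\label{claim}
\bar x^{\,m}\in Z(T)\quad\text{and}\quad\bar x^{\,em}\in T'\qquad\text{for all }x\in P\cap G_i.
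\end{equation}
The case $i=0$ is trivial, and the case $i=n$ is the proposition. Let $i\geq1$ and write $A=G_{i-1}$, $B=G_i$. Define
$$Q=\begin{cases}P\cap B&\text{if $B/A$ is abelian,}\\ P\cap A&\text{otherwise.}\end{cases}$$
In both cases $Q$ is normal in $P$ and $P\cap A\leq Q\leq R$. Moreover,
\begin{itemize}
\item[(a)] $QA$ is normal in $G$, and $Q$ is a Sylow $p$-subgroup of $QA$;
\item[(b)] $y^m\in Q$ for every $y\in P\cap B$.
\end{itemize}
Indeed, if $B/A$ is abelian, then $Q$ is a Sylow $p$-subgroup of $B$ and $QA/A$ is the unique Sylow $p$-subgroup of $B/A$. This gives (a), while (b) is obvious. Otherwise $QA=A$, and $B/A$ is a direct product of non-abelian composition factors of $G$, so its exponent divides $m$.

Put
$$H=N_G(Q),\qquad K=w(H),\qquad D=P\cap K.$$
By (a) and the Frattini argument $G=HA$, and therefore $w(G)=KA$. Since $P\leq H$ and $K$ is normal in $H$, the subgroup $D$ is a Sylow $p$-subgroup of $K$. Hence $DA/A$ is a Sylow $p$-subgroup of $w(G)/A$. As $D\leq R$, it follows that $RA=DA$, and Dedekind's law gives
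\begin{equation}\label{factor}
R=D(P\cap A).
\end{equation}
Lemma \ref{words}(2), applied to the normal subgroup $Q$ of $H$, gives
\begin{equation}\label{commute}
[Q,K]\leq\langle Q\cap H_w\rangle\leq W.
\end{equation}
Thus $T=\bar D\bar Q$, and $\bar D$ commutes with $\bar Q$ elementwise.

Now let $x\in P\cap B$. By (\ref{factor}) we can write $x=ya$ with $y\in D$ and $a\in P\cap A$. Then $y\in P\cap B$, so by (b) the element $z=y^m$ lies in $D\cap Q$. Since $\bar y\in\bar D$ and $\bar a\in\bar Q$ commute, we have
$$\bar x^{\,m}=\bar z\,\bar a^{\,m}\qquad\text{and}\qquad\bar x^{\,em}=\bar z^{\,e}\,\bar a^{\,em}.$$
By induction $\bar a^{\,m}\in Z(T)$ and $\bar a^{\,em}\in T'$. It remains to check that $\bar z\in Z(T)$ and $\bar z^{\,e}\in T'$.

The element $\bar z$ lies in both $\bar D$ and $\bar Q$. So it commutes with both, and is central in $T$. Next, $U=[Q,K]$ is a normal subgroup of $K$ contained in $Q\cap K\leq D$. The group $K/U$ is generated by $w$-values, which have order dividing $e$. It has $D/U$ as a Sylow $p$-subgroup, and $zU$ is central in it because $z\in Q$. Lemma \ref{transfer} yields $z^e\in D'U$. By (\ref{commute}) we have $U\leq W$, so $\bar z^{\,e}\in T'$. This proves (\ref{claim}).
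\end{proof}

\section{Proof of Theorem A}

We first reduce the theorem to simple groups. This reduction does not depend on the classification.

\begin{proposition}\label{bound}
Let $G$, $w$ and $e$ be as in Theorem A, with $w$ of height at most $k$, where $k\geq1$. If all non-abelian composition factors of $G$ have exponent dividing $m$, then the exponent of $w(G)$ divides $e^2m^{2k-1}$.
\end{proposition}
\begin{proof}
Every $w$-value generates a cyclic group, and so has order dividing $e$. Thus Hypothesis \ref{hyp} holds for every prime $p$, and we keep its notation. The $p$-group $W$ is generated by $w$-values, so its exponent divides $e$. By Lemma \ref{words}(1) we have $P^{(k)}\leq w(P)\leq W$, whence $T^{(k)}=1$.

Proposition \ref{main} and Lemma \ref{schur} now show that the exponent of $T/T'$ divides $em$ and that of $T'$ divides $m^{2k-2}$. Hence the exponent of $R$ divides $e\cdot em\cdot m^{2k-2}$. Since $R$ is a Sylow $p$-subgroup of $w(G)$ and $p$ is arbitrary, the result follows.
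\end{proof}

The theorem of Jones \cite{jones}, combined with the classification of finite simple groups, states that {\it for any nontrivial word $v$ there are, up to isomorphism, only finitely many non-abelian finite simple groups satisfying the law $v=1$}.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{words}(1) we have $w(A_5)=A_5$, so the word $w$ is nontrivial. Free groups are torsion-free, so $w^e$ is nontrivial too. Let $m$ be the least common multiple of the exponents of the finitely many non-abelian finite simple groups satisfying the law $w^e=1$. This number depends only on $e$ and $w$. The law holds in $G$, and hence in every composition factor of $G$. Proposition \ref{bound} now gives the required bound.
\end{proof}

We close with two refinements, neither of which is needed for Theorem A. Liebeck, O'Brien, Shalev and Tiep proved Ore's conjecture that in a non-abelian finite simple group all elements are commutators \cite{lost}. By induction on the height, all elements of such a group are then $w$-values. So one can take $m=e$ in Proposition \ref{bound}, and {\it the exponent of $w(G)$ divides $e^{2k+1}$}.

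Further, the height of $w$ enters the bound only through Lemma \ref{schur}. Mann's theorem \cite{mann} says that for any finite group $T$ the exponent of $T'$ is bounded in terms of the exponent of $T/Z(T)$. Using it in place of Lemma \ref{schur}, again with $m=e$, we find that {\it the exponent of $w(G)$ is bounded in terms of $e$ alone, independently of $w$}. This last statement does rely on the solution of the restricted Burnside problem.

\end{document}
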